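# Rapid mixing of the Burnside process on flag varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diaconis and Morton-Ferguson introduced the Burnside process on the flag variety of a finite Chevalley group and asked for its running time. We prove that, in every Lie type of rank $r$ and over every field $\mathbb F_q$,
$$c\,(q\,r^{1/4}+r^{1/2})\le t_{\rm mix}\le C\,q\,r^2\log(2r),$$
with absolute constants. The upper bound comes from an operator inequality between the chain and the resolvent of the Coxeter Laplacian. The lower bound comes from a finite-field analogue of the asymptotic determinism of Schensted insertion. We also correct the description of the large-$q$ limit outside type A: the limit is itself a Burnside process.

## 1. Introduction

Let $G$ be the group of $\mathbb F_q$-points of a split connected reductive group. Assume that its root system $\Phi$ is irreducible, of rank $r$ and Coxeter number $h$. Let $B$ be a Borel subgroup, $U$ its unipotent radical, $W$ the Weyl group, and $S$ the set of simple reflections. For $GL_n$ we have $W=S_n$, $r=n-1$ and $h=n$.

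The *Burnside process* on $\mathcal B=G/B$ moves from a flag $F$ in two steps. It chooses $u$ uniformly in $\mathrm{Stab}_U(F)$, and then chooses the next flag uniformly in the Springer fiber $\mathcal B_u=\{F':uF'=F'\}$. Recording only the Bruhat cell gives a reversible chain $P$ on $W$ with uniform stationary law. We write $\gamma$ for its spectral gap and $t_{\rm rel}=1/\gamma$. The mixing time $t_{\rm mix}$ is the time needed to reach total variation distance $1/4$ from the worst starting state.

**Previous results.** Burnside processes can mix exponentially slowly [GJ]. Running times are known for special actions; see [DLR] and the recent overview in [FP].

For flags, Diaconis and Morton-Ferguson [DM] give an implementation for $GL_n$ and study the limit $q\to\infty$. They obtain a lower bound of order $q$ with an unspecified constant depending on $W$, and sharp bounds for $GL_3$ from its explicit transition matrix. They leave the general running time open [DM, §§2.1, 8]. To my knowledge, neither a polynomial upper bound nor a lower bound growing with the rank was known. A basic obstacle is that the entries of $P$ involve point counts of Springer fibers intersected with Schubert cells, for which there is no general formula.

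**New results.** Throughout, $c$, $C$ and the constants in $O(\cdot)$ are absolute.

**Theorem 1.** For every $G$ as above, the following hold.

(a) $\displaystyle t_{\rm rel}\le 1+\frac{q-1}{4\sin^2(\pi/2h)}$.

(b) Let $0<\varepsilon<1$ and $k\ge Cqr^2\log(2r/\varepsilon)$. Then $\big||W|P^k(w,z)-1\big|\le\varepsilon$ for all $w,z\in W$. Moreover, the chain on flags is within $\varepsilon$ of stationarity in total variation after $k$ steps, from every starting flag.

(c) $t_{\rm rel}\ge (q+1)/2$ and $t_{\rm rel}\ge c\,(qr^{1/4}+r^{1/2})$.

Since $t_{\rm mix}\ge(t_{\rm rel}-1)\log2$ [LP, Theorem 12.5], the bounds in the abstract hold both on $W$ and on $\mathcal B$. So the mixing time has order exactly $q$ in each fixed type, and it grows like a power of the rank for each fixed $q$. In particular, logarithmic mixing fails even for $q=2$. The exact power of the rank remains open; Theorem 1 places it between $1/2$ and $2$.

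The upper bounds rest on the next inequality. Put $R_vf(w)=f(wv)$ and $\Delta=\sum_{s\in S}(I-R_s)$.

**Theorem 2.** As quadratic forms on $L^2(W)$,
$$0\preceq P\preceq\Big(I+\frac{\Delta}{q-1}\Big)^{-1}.$$

Finally, [DM, Theorem 5.9] states that in every type the large-$q$ limit of $P$ is uniform on Steinberg cells. This fails for $Sp_4$. Theorem 10 gives the correct limit. Our proofs do not use the limit theorems of [DM].

## 2. A variational formula

We use the standard description of a two-step Gibbs sampler by conditional expectations. Norms and inner products on $W$ refer to the uniform probability measure. Put $\mathcal E(f)=\langle f,(I-P)f\rangle$, so that $\gamma=\min\mathcal E(f)/\operatorname{Var}f$.

The stabilizer of $wB$ in $U$ is
$$U_w=\prod_{\beta\in\Phi^+\cap w\Phi^+}U_\beta .$$
The factorization is unique once the roots are ordered by height. Thus a uniform element of $U_w$ has independent uniform root coordinates.

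Choose $(u,F)$ uniformly among the pairs in $U\times\mathcal B$ with $uF=F$, and let $w$ be the cell of $F$. Each cell contributes $|U|$ pairs, so $w$ is uniform. The two steps of the chain are the conditional laws of $u$ given $F$ and of $F$ given $u$.

For $f:W\to\mathbb R$, the function $T_f(u)=\mathbb E[f(w)\mid u]$ is a class function on $U$, and
$$Pf(w)=\mathbb E[T_f\mid w]=\frac1{|U_w|}\sum_{u\in U_w}T_f(u),\qquad \langle f,Pf\rangle=\mathbb E\,T_f^2. \tag{1}$$
Hence $P\succeq0$. Since conditional expectation minimizes mean square error,
$$\mathcal E(f)=\min_T\ \frac1{|W|}\sum_{w\in W}\frac1{|U_w|}\sum_{u\in U_w}\big(f(w)-T(u)\big)^2, \tag{2}$$
where $T$ ranges over class functions on $U$.

**Lemma 3.** The gap for $G$ is at most the gap for any standard Levi subgroup of positive semisimple rank.

*Proof.* Let the Levi subgroup correspond to $J\subset S$, and let $p:U\to U_J$ be the quotient map onto its unipotent group. Write $w=vd$ with $v\in W_J$ and $d$ minimal in $W_Jd$. For $\beta\in\Phi_J^+$ we have $w^{-1}\beta>0$ exactly when $v^{-1}\beta>0$. So $p$ sends a uniform element of $U_w$ to a uniform element of $(U_J)_v$. Also $v$ is uniform when $w$ is.

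Pulling back a pair $(f,T)$ from the Levi subgroup therefore preserves both $\operatorname{Var}f$ and the sum in (2). ∎

In rank one, $P(e,s)=\frac1q\cdot\frac q{q+1}$, so the gap is $2/(q+1)$. Lemma 3 now gives the first bound in Theorem 1(c).

## 3. The resolvent inequality

Put
$$\mathcal D(g)=\langle g,\Delta g\rangle=\frac12\sum_{s\in S}\|g-R_sg\|^2=\frac1{|W|}\sum_w\sum_{s:\,ws>w}\big(g(ws)-g(w)\big)^2 .$$

*Proof of Theorem 2.* Fix $f$ and let $g=Pf$. Fix $w\in W$. If $ws>w$, then
$$\Phi^+\cap ws\Phi^+=(\Phi^+\cap w\Phi^+)\setminus\{w\alpha_s\},$$
where $\alpha_s$ is the simple root of $s$. So $U_{ws}$ is the subset of $U_w$ on which the $w\alpha_s$-coordinate vanishes.

Different $s$ give different coordinates. Therefore the functions
$$\chi_s=\frac{q\mathbf 1_{U_{ws}}-1}{\sqrt{q-1}}\qquad(ws>w)$$
are orthonormal and have mean zero under the uniform law on $U_w$. By (1),
$$\langle T_f,\chi_s\rangle_{U_w}=\frac{g(ws)-g(w)}{\sqrt{q-1}}.$$
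Bessel's inequality gives
$$\sum_{s:\,ws>w}\big(g(ws)-g(w)\big)^2\le(q-1)\operatorname{Var}(T_f\mid w).$$
Averaging over $w$ and using (1), we get
$$\mathcal D(Pf)\le(q-1)\langle f,(P-P^2)f\rangle. \tag{3}$$

With $M=I+\Delta/(q-1)$, this says $PMP\preceq P$. So $M^{1/2}P^{1/2}$ is a contraction on the range of $P^{1/2}$. It vanishes on the orthogonal complement of that range. Its adjoint is therefore also a contraction, which means $M^{1/2}PM^{1/2}\preceq I$. Hence $P\preceq M^{-1}$. ∎

Kassabov [K, Theorem 1.3] proved that the smallest nonzero eigenvalue of $\Delta$ is $4\sin^2(\pi/2h)$. Together with Theorem 2, this proves Theorem 1(a). Since $h\le Cr$, we have $t_{\rm rel}\le Cqr^2$.

## 4. Proof of Theorem 1(b)

### 4.1. The chain on $W$

Write $\operatorname{Ent}(g^2)=\mathbb E[g^2\log(g^2/\mathbb Eg^2)]$. The type A case of the next lemma is known, with the same proof; see [De, Lemma 2.1].

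**Lemma 4.** $\operatorname{Ent}(g^2)\le Cr^2\mathcal D(g)$ for all $g:W\to\mathbb R$.

*Proof.* The finitely many exceptional types only affect $C$. In a classical Weyl group, each reflection is a word in which every simple reflection occurs at most four times. Telescoping and Cauchy–Schwarz give
$$\|g-R_\rho g\|^2\le Cr\,\mathcal D(g) \tag{4}$$
whenever $\rho$ is a product of at most two reflections.

For a subgroup $H$, put $\bar g(w)=\mathbb E[g^2\mid wH]^{1/2}$. The entropy chain rule is
$$\operatorname{Ent}(g^2)=\mathbb E\operatorname{Ent}(g^2\mid wH)+\operatorname{Ent}(\bar g^2).$$
In each classical type we choose $H$ and a conjugation-invariant set $\mathcal K\subset W$ such that
$$\operatorname{Ent}(\bar g^2)\le\frac{Cr}{|\mathcal K|}\sum_{\rho\in\mathcal K}\mathbb E\big(\bar g(\rho w)-\bar g(w)\big)^2. \tag{5}$$

- For $S_n$, take $H=S_{\lfloor n/2\rfloor}\times S_{\lceil n/2\rceil}$ and let $\mathcal K$ be the transpositions. Then (5) is the Bernoulli–Laplace inequality of Lee and Yau [LY, Theorem 5].
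- For $B_r$ and $C_r$, take $H=S_r$ and the single sign changes. Then (5) is the log-Sobolev inequality for the cube.
- For $D_r$, take $H=S_r$ and the double sign changes. For each $i$, the even sign vectors form a cube generated by the changes at $\{i,j\}$, $j\ne i$. Average the cube inequality over $i$.

By the triangle inequality on each coset, we may replace $\bar g$ by $g$ on the right of (5). Conjugation invariance then lets us replace $\rho w$ by $w\rho$. So (4) gives $\operatorname{Ent}(\bar g^2)\le Cr^2\mathcal D(g)$.

By tensorization, the best constants $L_n$ for $S_n$ satisfy $L_n\le\max(L_{\lfloor n/2\rfloor},L_{\lceil n/2\rceil})+Cn^2$. Hence $L_n=O(n^2)$. In the other classical types the best constant is at most $L_r+Cr^2$. ∎

We transfer this inequality to $P$. Let $f\ne0$ have mean zero, and put $g=Pf$. By (3) and $0\preceq P\preceq I$,
$$\mathcal D(g)\le q\,\mathcal E(f),\qquad\|f-g\|^2\le\mathcal E(f),\qquad\|g\|^2\le\|f\|^2\le t_{\rm rel}\,\mathcal E(f).$$
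The function $\varphi=\log_+(f^2/\|f\|^2)$ satisfies $0\le\varphi\le\log|W|\le Cr^2$ and $\mathbb Ee^\varphi\le2$. The entropy inequality gives $\mathbb E[g^2\varphi]\le\operatorname{Ent}(g^2)+\|g\|^2\log2$. Therefore
$$\operatorname{Ent}(f^2)\le\mathbb E[f^2\varphi]\le2\mathbb E[g^2\varphi]+2\|f-g\|^2\log|W|\le Cqr^2\mathcal E(f).$$
Rothaus's inequality $\operatorname{Ent}(f^2)\le\operatorname{Ent}((f-\mathbb Ef)^2)+2\operatorname{Var}f$ removes the mean-zero assumption.

We now use [DS, Theorem 3.7]. If $\operatorname{Ent}(f^2)\le\Lambda\mathcal E(f)$ for all $f$, then the density of $e^{-k(I-P)}(w,\cdot)$ is within $e^{1-b}$ of $1$ in $L^2$ once
$$k\ge\tfrac\Lambda4\log_+\log|W|+b\,t_{\rm rel}.$$
Every eigenvalue $\beta$ of $P$ satisfies $0\le\beta\le e^{-(1-\beta)}$, so the same bound holds for $P^k(w,\cdot)$. By reversibility and Cauchy–Schwarz,
$$\big||W|P^{2k}(w,z)-1\big|\le e^{2-2b}.$$
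The maximum of the left side over $w,z$ is nonincreasing in time. This proves the first assertion of (b).

### 4.2. The chain on flags

Let $F_0,\dots,F_k$ be a trajectory, with $F_i$ in the cell $v_i$. Given the trajectory, choose independent uniform elements $h_i\in\mathrm{Stab}_U(F_i)$. The kernel is $U$-equivariant, so applying $h_i$ to all of $F_i,\dots,F_k$ preserves the law of the trajectory. Doing this for $i=k,k-1,\dots,0$ shows that $h_0h_1\cdots h_kF_k$ has the same law as $F_k$.

Suppose that every positive root belongs to some $v_i\Phi^+$. We claim that $h_0\cdots h_k$ is then conditionally uniform in $U$.

Write $h_i=b_iy_ib_i^{-1}$, with $b_i\in U$ fixed and $y_i$ uniform in $U_{v_i}$. Root subgroups of height $m$ are central modulo those of greater height. So the $\beta$-coordinate of the product is the sum of the $\beta$-coordinates of the $y_i$, plus a function of their coordinates of smaller height. At least one summand is uniform. Induction on height proves the claim.

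Consequently, the distance to stationarity on $\mathcal B$ is at most the distance on $W$ plus
$$\sum_{\beta\in\Phi^+}\mathbb P(v_0,\dots,v_k\in A_\beta),\qquad A_\beta=\{w:w^{-1}\beta<0\}.$$
Each $A_\beta$ has measure $1/2$. A function supported on it satisfies $\operatorname{Var}f\ge\|f\|^2/2$, so the restriction of $P$ to $A_\beta$ has norm at most $1-\gamma/2$.

By §4.1, the density on $W$ is at most $2$ after $Cqr^2\log(2r)$ steps. After $m$ further steps the displayed sum is at most $|\Phi^+|(1-\gamma/2)^m$. Since $|\Phi^+|\le Cr^2$, this proves (b). ∎

## 5. Proof of Theorem 1(c)

Let $\gamma_n$ be the gap for $GL_n$. Every irreducible root system of rank $r\ge5$ has a Levi subsystem of type $A_{r-1}$. By Lemma 3 and the rank-one bound, it suffices to prove
$$\gamma_n\le Cn^{-1/2},\qquad\gamma_n\le Cq^{-1}n^{-1/4}\qquad(n\ge20). \tag{6}$$

By (2), we need statistics of $w$ that can be predicted accurately from $u$. We will show that Jordan types predict $w^{-1}(n)/n$ to within about $n^{-1/4}$.

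For classical Schensted insertion, which corresponds to $q=\infty$, this determinism is due to Romik and Śniady [RS], and its scale to Marciniak and Śniady [MS]. We borrow their idea of comparing consecutive insertions. An operator estimate replaces the explicit formulas available at $q=\infty$.

### 5.1. A growing nilpotent matrix

The following model is closely related to the $q$-Burge correspondence of Karp and Thomas [KT].

Let $\xi_1,\xi_2,\dots$ be independent uniform labels in $[0,1]$. Given the labels, let $x$ be an infinite matrix with independent entries. The entry $x_{ij}$ is uniform in $\mathbb F_q$ if $i<j$ and $\xi_i<\xi_j$, and is zero otherwise.

Put $V_n=\langle e_1,\dots,e_n\rangle$, and let $\lambda^n$ be the partition of Jordan block sizes of $x|_{V_n}$. Define $w_n\in S_n$ by letting $w_n^{-1}(i)$ be the rank of $\xi_i$ among $\xi_1,\dots,\xi_n$. Then $w_n$ is uniform, and given the labels, $1+x|_{V_n}$ is uniform in $U_{w_n}$. This is the law in (2).

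The quantities $\lambda^1,\dots,\lambda^n$ and $x_{n-1,n}$ are class functions on $U$. By §2, their joint law with $w_n$ has a second description, which we call the *triple model*. Choose $(x,F,F')$ uniformly among triples consisting of a nilpotent endomorphism of $\mathbb F_q^n$ and two $x$-stable complete flags. Let $F_k$ play the role of $V_k$, and let $w_n$ be the relative position of the flags. The number of triples is
$$n!\,|U|\,|\mathcal B|=n!\,|GL_n(\mathbb F_q)|/(q-1)^n .$$

For given $n$, define increasing subspaces $K_j$ of $V_n$, and a function $\alpha$ on $V_n$, by
$$K_j=\{y\in V_n:x^{j-1}y\in x^jV_n\},\qquad\alpha(y)=\min\{j\ge1:y\in K_j\}.$$
The rank of $x^j$ is the number of boxes in columns greater than $j$. Comparing ranks shows that $\lambda^{n+1}$ is obtained from $\lambda^n$ by adding a box in column $a_{n+1}=\alpha(xe_{n+1})$. Likewise, if $x_{n+1,n+2}=0$, then
$$\mathbf 1_{a_{n+1}>j}+\mathbf 1_{a_{n+2}>j}=\dim\big(\text{span of }xe_{n+1},\,xe_{n+2}\text{ in }V_n/K_j\big). \tag{7}$$

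Put $t=1/q$. Let $m_j(\nu)$ be the multiplicity of the part $j$ in $\nu$, with $m_0=\infty$. When $\nu$ is $\mu$ plus a box in column $j$, set
$$c(\mu,\nu)=\left(\frac{(1-t^{m_j(\nu)})(1-t^{m_{j-1}(\mu)})}{1-t}\right)^{1/2}\le\sqrt2 .$$

**Lemma 5.** The sequence $(\lambda^n)$ is Markov. If $\pi_n$ is the law of $\lambda^n$, then
$$\mathbb P(\lambda^n=\nu\mid\lambda^{n-1}=\mu)=c(\mu,\nu)\sqrt{\frac{\pi_n(\nu)}{n\,\pi_{n-1}(\mu)}}.$$

*Proof.* Let $\nu'$ be the conjugate partition. Put $b(\nu)=\sum_j\binom{\nu'_j}2$ and $\zeta(\nu)=\prod_{j\ge1}\prod_{i=1}^{m_j(\nu)}(1-t^i)$. A nilpotent of type $\nu$ has centralizer of order $q^{n+2b(\nu)}\zeta(\nu)$ [M, II.1]. Write its number of stable flags as $q^{b(\nu)}Q(\nu)$. Counting triples gives
$$\pi_n(\nu)=\frac{(1-t)^nQ(\nu)^2}{n!\,\zeta(\nu)}.$$

In the triple model, $F$ is a uniform stable flag given $x$. So the types form a Markov chain when read downward, and hence also when read upward.

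The number of stable hyperplanes of type $\mu$ is $(q^{\nu'_j}-q^{\nu'_{j+1}})/(q-1)$. This is dual to the eigenvector count in [DM, §3.1]. Since $b(\nu)-b(\mu)=\nu'_j-1$,
$$\mathbb P(\lambda^{n-1}=\mu\mid\lambda^n=\nu)=\frac{1-t^{m_j(\nu)}}{1-t}\,\frac{Q(\mu)}{Q(\nu)}=c(\mu,\nu)\sqrt{\frac{\pi_{n-1}(\mu)}{n\,\pi_n(\nu)}}.$$
The last equality uses $\zeta(\mu)/\zeta(\nu)=(1-t^{m_{j-1}(\mu)})/(1-t^{m_j(\nu)})$. Bayes' rule finishes the proof. ∎

**Lemma 6.** Condition on $\lambda^n$ and $\lambda^{n+2}$, and suppose that the two new boxes lie in columns $i$ and $k\ge i+2$. Then the two orders of adding them are equally likely, and the descent $\xi_{n+1}>\xi_{n+2}$ has probability $1/2$.

*Proof.* The two additions involve disjoint pairs of multiplicities, so the first claim follows from Lemma 5.

For the second, use the triple model in dimension $n+2$ and condition on everything except $F_{n+1}$. It suffices to show that the descent and the event $a_{n+1}=k$ have the same conditional probability.

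Suppose first that $x$ is nonzero on the plane $F_{n+2}/F_n$. Then there is no descent, because a descent forces $x_{n+1,n+2}=0$. Take $v\in F_{n+2}\setminus F_{n+1}$, so that $xv$ spans $F_{n+1}/F_n$. For $j=a_{n+2}$ we have
$$x^jv\in x^jF_{n+1}=x^jF_n+\langle x^{j+1}v\rangle.$$
Nilpotence implies $x^jv\in x^jF_n$. Thus $j\ge2$ and $x^{j-1}(xv)\in x^{j-1}F_n$, so $a_{n+1}<a_{n+2}$. Both events have probability zero.

Otherwise, $F_{n+1}/F_n$ is uniform among the $q+1$ lines of the plane. The descent fails for exactly one line, namely the line induced by $F'$. By (7), $x$ induces a map $F_{n+2}/F_n\to F_n/K_i$ of rank one. We have $a_{n+1}=i$ exactly when the chosen line is its kernel. So both events have probability $q/(q+1)$. ∎

### 5.2. The new box predicts the new label

Let $N$ be an independent Poisson variable of mean $\sigma^2\ge1$. Abbreviate
$$\mu=\lambda^N,\qquad\xi=\xi_{N+1},\quad\xi'=\xi_{N+2},\qquad a=a_{N+1},\quad a'=a_{N+2}.$$
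Let $\mathcal F$ be generated by $N$, the first $N$ labels and $x|_{V_N}$. Define the following functions of $\mu$:
$$p_j=\mathbb P(a=j\mid\mu),\qquad\theta_j=\mathbb P(a\le j\mid\mu),$$
$$\kappa_j=\mathbb P(a\le j,\ a'\le j\mid\mu),\qquad\eta=\mathbb P(|a-a'|\le1\mid\mu).$$

**Lemma 7.** For every $j\ge1$,
$$\theta_j^2\le2\,\mathbb E[\xi\mathbf 1_{a\le j}\mid\mu]\le\kappa_j+6\eta .$$

*Proof.* All probabilities are conditional on $\mu$. The first inequality holds because $\xi$ is uniform and $\{a\le j\}$ has probability $\theta_j$.

Let $D=\{\xi>\xi'\}$. Since $\xi'$ is independent of $(\xi,a)$, we have $\mathbb E[\xi\mathbf 1_{a\le j}]=\mathbb P(D,\ a\le j)$.

Put $V(s)=\langle e_i:i\le N,\ \xi_i<s\rangle$. On $D$, given $\mathcal F,\xi,\xi'$, the vectors $y=xe_{N+1}$ and $y'=xe_{N+2}$ are independent and uniform in the nested spaces $V(\xi)\supset V(\xi')$. By (7),
$$\mathbb P(D,\ a\le j)=\mathbb P(D,\ a\le j,\ a'\le j)+\mathbb P(D,\ y\in K_j,\ y'\notin K_j). \tag{8}$$
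By Lemma 6, the first term is at most $\kappa_j/2+\eta$.

Let $\Pi$ be the event that $y$ and $y'$ are nonzero and proportional modulo $K_j$. The measure-preserving map $(y,y')\mapsto(y+y',y')$ bounds the second term of (8) by $\mathbb P(D\cap\Pi)$. On $D$, equation (7) gives
$$\mathbf 1_\Pi=(\mathbf 1_{a\le j}+\mathbf 1_{a'\le j})-(\mathbf 1_{y\in K_j}+\mathbf 1_{y'\in K_j}).$$

By both parts of Lemma 6, the first bracket has integral at most $\theta_j+2\eta$ over $D$. The second has integral exactly $\theta_j$. Indeed, if $\phi(s)$ is the fraction of $V(s)$ lying in $K_j$, then
$$\iint_{s'<s}\big(\phi(s)+\phi(s')\big)\,ds\,ds'=\int_0^1\phi(s)\,ds=\mathbb P(a\le j\mid\mathcal F).$$
So the second term of (8) is at most $2\eta$. ∎

**Proposition 8.** Uniformly in $q$,
$$\mathbb E(\xi-\theta_{a-1})^2\le C/\sigma .$$

*Proof.* **Step 1: reduction.** We have $\mathbb E[\theta_{a-1}^2\mid\mu]=\sum_jp_j\theta_{j-1}^2\le1/3$, since this is a lower Riemann sum for $\int_0^1s^2\,ds$. Also $\theta_{a-1}=1-\sum_jp_j\mathbf 1_{a\le j}$. Expanding the square and applying Lemma 7 gives
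$$\mathbb E(\xi-\theta_{a-1})^2\le\mathbb E\sum_jp_j\kappa_j-\frac13+6\,\mathbb E\eta. \tag{9}$$

Let $L=\lceil6\sigma\rceil$. If $a>L$, then $x^{L-1}\ne0$ on $V_N$. This forces an increasing subsequence of length $L$ among the first $N$ labels. Therefore
$$\mathbb P(a>L)\le\sigma^{2L}/(L!)^2\le4^{-L}.$$
Put $A=\mathbb E\sum_{j\le L}p_j\kappa_j$. By (9), it remains to show that $\mathbb E\eta=O(1/\sigma)$ and $A=1/3+O(1/\sigma)$.

**Step 2: operators.** Work in the real Hilbert space $\ell^2(\text{partitions})$, with the unit vector $\psi(\nu)=\mathbb P(\mu=\nu)^{1/2}$. Write $\langle H\rangle=\langle\psi,H\psi\rangle$.

Let $\nu^{+j}$ denote $\nu$ plus a box in column $j$, and define
$$(z_jv)(\nu)=\sigma^{-1}c(\nu,\nu^{+j})\,v(\nu^{+j}),\qquad Z_j=z_1+\dots+z_j .$$
The value is zero if $\nu^{+j}$ is not a partition. The $z_j$ are normalized $t$-boson hopping operators; compare [BBW]. We need only two properties:

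- $\|z_j\|\le\sqrt2/\sigma$. Hence $\|Z_j\|=O(1)$ for $j\le L$.
- $z_j$ acts only on the multiplicities $m_{j-1},m_j$. Hence it commutes with $z_k$ and $z_k^*$ when $|j-k|\ge2$.

Lemma 5 and the Poisson weights give
$$p_j=\frac{z_j\psi}\psi,\qquad\mathbb P(a=j,\ a'=k\mid\mu)=\frac{z_jz_k\psi}\psi,$$
where the right sides are evaluated at $\mu$. Thus
$$\mathbb E\theta_j^2=\langle Z_j^*Z_j\rangle,\qquad\mathbb E\kappa_j=\langle Z_j^2\rangle,\qquad A=\sum_{j\le L}\langle z_j^*Z_j^2\rangle .$$
Moreover,
$$\mathbb E\eta\le4^{-L}+6L/\sigma^2=O(1/\sigma),\qquad\|Z_L\psi-\psi\|^2=\mathbb E(1-\theta_L)^2\le4^{-L}. \tag{10}$$

**Step 3: the antisymmetric parts are small.** Put $Y_j=Z_j-Z_j^*$ for $j\le L$. The commutator $[Z_j,Z_j^*]$ has $O(L)$ nonzero terms, each of norm $O(\sigma^{-2})$. Lemma 7 gives $\theta_j^2-\kappa_j\le6\eta$. Hence
$$\|Y_j\psi\|^2=2\,\mathbb E(\theta_j^2-\kappa_j)+\langle[Z_j,Z_j^*]\rangle\le C/\sigma .$$
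It follows that
$$\Big|\sum_{j\le L}\langle Y_jz_jY_j\rangle\Big|\le\sum_{j\le L}\|z_j\|\,\|Y_j\psi\|^2=O(1/\sigma). \tag{11}$$

**Step 4: a cubic identity.** Among triples of indices at most $L$, only $O(L^2)$ contain two indices at distance at most one. The corresponding cubic monomials in the $z_j,z_j^*$ have total norm $O(1/\sigma)$. So, up to this error, we may reorder factors and ignore ties in the sums below.

Sorting monomials by their largest index gives
$$\langle Z_L^3\rangle=3\sum_{j\le L}\langle z_jZ_j^2\rangle+O(1/\sigma),\qquad\langle Z_L^*Z_L^2\rangle=A+2A'+O(1/\sigma),$$
where $A'=\sum_{j\le L}\langle Z_j^*z_jZ_j\rangle$. By (10), both left sides equal $1+O(1/\sigma)$.

Expanding $Y_jz_jY_j$ and using $\langle H^*\rangle=\langle H\rangle$, we obtain
$$\sum_{j\le L}\langle Y_jz_jY_j\rangle=\frac13-2A'+A+O(1/\sigma)=2A-\frac23+O(1/\sigma).$$
Comparison with (11) gives $A=1/3+O(1/\sigma)$. ∎

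**Corollary 9.** Let $(\xi,y)$ and $(\tilde\xi,\tilde y)$ be conditionally independent copies of $(\xi_{N+1},xe_{N+1})$ given $\mathcal F$. Then
$$\mathbb P\big(\alpha(y)=\alpha(\tilde y)\big)\le C\sigma^{-1/2}.$$

*Proof.* Put $\delta=|\xi-\theta_{\alpha(y)-1}|$, and define $\tilde\delta$ in the same way. On the event in question, $|\xi-\tilde\xi|\le2\max(\delta,\tilde\delta)$. The label $\tilde\xi$ is uniform and independent of $(\xi,\delta)$. So the probability is at most $2\,\mathbb P(|\xi-\tilde\xi|\le2\delta)\le8\,\mathbb E\delta$. Now apply Proposition 8. ∎

### 5.3. Two test functions

Take $\sigma^2=n/2$ with $n\ge20$. By Chebyshev's inequality, $\mathbb P(1\le N\le n-2)\ge1/2$. By Lemma 3, $\gamma_n\le\gamma_k$ for $2\le k\le n$.

**The position of the last value.** Condition on $N=k$, where $1\le k\le n-2$. On $S_{k+1}$ take
$$f(w)=\frac{w^{-1}(k+1)}{k+2}=\mathbb E[\xi_{k+1}\mid w_{k+1}=w],\qquad\operatorname{Var}f=\frac k{12(k+2)}\ge\frac1{36}.$$
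The statistic $T=\theta_{a-1}$ depends only on $\lambda^k$ and $\lambda^{k+1}$, so it is a class function. Given $w_{k+1}$, the matrix $x|_{V_{k+1}}$ is independent of the labels. Hence (2) and Jensen's inequality give
$$\gamma_n/36\le\mathbb E[(\xi-\theta_{a-1})^2\mid N=k].$$
Averaging over $k$ and using Proposition 8 proves $\gamma_n\le Cn^{-1/2}$.

**The last descent.** On $S_{N+2}$ take $f=\mathbf 1\{\xi>\xi'\}$, which has variance $1/4$. Use the class function
$$T=\mathbf 1\{x_{N+1,N+2}=0,\ a\ge a'\}.$$
When $x_{N+1,N+2}=0$, equation (7) shows that $a\ge a'$ exactly when $\alpha(xe_{N+1})\ge\alpha(xe_{N+2})$.

Take the two copies in Corollary 9. Let $y_+$ be the vector with the larger label and $y_-$ the other, and put $\alpha_\pm=\alpha(y_\pm)$. Given a descent, the two new columns of $x$ have the law of $(y_+,y_-)$. An ascent with $x_{N+1,N+2}=0$ has probability $1/(2q)$, and given this event the columns have the law of $(y_-,y_+)$. Therefore
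$$\mathbb P(f\ne T)=\frac12\mathbb P(\alpha_+<\alpha_-)+\frac1{2q}\mathbb P(\alpha_+\le\alpha_-).$$

For $b\in\mathbb F_q^\times$, the maps $(y_+,y_-)\mapsto(y_++by_-,y_-)$ preserve the law. They send $\{\alpha_+<\alpha_-\}$ to pairwise disjoint subsets of $\{\alpha_+=\alpha_-\}$. So $\mathbb P(\alpha_+<\alpha_-)\le\mathbb P(\alpha_+=\alpha_-)/(q-1)$, and
$$\mathbb P(f\ne T)\le\frac{\mathbb P(\alpha_+=\alpha_-)}{q-1}\le\frac C{q\,n^{1/4}}.$$
Applying (2) conditionally on $N$, as before, gives the second bound in (6). This completes the proof of Theorem 1. ∎

## 6. The large-$q$ limit in general type

**A counterexample to uniformity on cells.** Let $G=Sp_4(\mathbb F_q)$ with $q$ odd. Let $s$ be the simple reflection that preserves the standard Lagrangian plane. Then $U_s$ is the unipotent radical of that plane's stabilizer, and its elements correspond to binary quadratic forms.

For a nondegenerate form, $\mathcal B_u$ consists of the $q+1$ flags with the standard Lagrangian, together with $q$ further flags for each isotropic line of the form. Exactly $q$ of these flags lie in $BsB/B$. A random form has two isotropic lines with probability $1/2+O(1/q)$, and none with probability $1/2+O(1/q)$. Hence
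$$P(s,s)=\frac12\cdot\frac q{3q+1}+\frac12\cdot\frac q{q+1}+O(1/q)\longrightarrow\frac23 .$$
This is not the reciprocal of an integer, so the limiting row is not uniform on any set.

**The correct limit.** Fix a characteristic $p$, and let $\mathbf G$ be the underlying algebraic group over $\overline{\mathbb F}_p$, with maximal torus $\mathbf T$. For a unipotent element $u$, let $I_u$ be the set of irreducible components of its Springer fiber. The component group $A_u$ of the centralizer of $u$ acts on $I_u$. We use the following facts from [St, Sp]:

- There are finitely many unipotent classes.
- The Springer fiber of $u$ has pure dimension $d_u$, and the centralizer has dimension $2d_u+\dim\mathbf T$.
- The generic relative position $w(X,X')$ of two components induces a bijection $\coprod_u(I_u\times I_u)/A_u\to W$, where $u$ runs over class representatives.

The Steinberg cell attached to $X\in I_u$ is $\{w(X,X'):X'\in I_u\}$. It is thus identified with $I_u/A_X$, where $A_X$ is the stabilizer of $X$ in $A_u$.

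**Theorem 10.** There is a power $q_0$ of $p$ such that, as $q\to\infty$ through powers of $q_0$, the matrix $P$ converges to a matrix that is block diagonal over Steinberg cells. The block on $I_u/A_X$ is the Burnside process for the action of $A_X$ on $I_u$, lumped to orbits.

*Proof.* Choose $q_0$ so that the representatives $u$, and all components of their centralizers and Springer fibers, are defined over $\mathbb F_{q_0}$.

For a finite group $H$ acting on a set $\Omega$, the Burnside kernel on orbits is
$$(O,O')\longmapsto\frac1{|H|}\sum_{a\in H:\ \Omega^a\ne\emptyset}\frac{|O^a|\,|O'^a|}{|\Omega^a|}, \tag{12}$$
where superscripts denote fixed points. Apply this to $U$ and average over the choice of Borel subgroup. We get
$$P(w,z)=\frac{|\mathbf T(\mathbb F_q)|}{|G|}\sum_{v\in G\text{ unipotent}}\frac{M_v}{|\mathcal B_v|}.$$
Here $M_v$ counts triples $(F,F',F'')\in\mathcal B_v^3$ in which $F'$ and $F''$ have positions $w$ and $z$ relative to $F$.

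By Lang's theorem, the rational classes in the geometric class of $u$ have representatives $u_a$ indexed by conjugacy classes of elements $a\in A_u$. Their centralizers have order
$$(1+o(1))\,|Z_{A_u}(a)|\,q^{2d_u+\dim\mathbf T}.$$
The components of the Springer fiber of $u_a$ that are defined over $\mathbb F_q$ correspond to $I_u^a$. The Lang–Weil estimates give
$$|\mathcal B_{u_a}|=(|I_u^a|+o(1))\,q^{d_u},\qquad M_{u_a}=(n_a+o(1))\,q^{3d_u},$$
where $n_a$ counts triples $(X,X',X'')\in(I_u^a)^3$ with $w(X,X')=w$ and $w(X,X'')=z$.

If $I_u^a$ is empty, then $M_{u_a}/|\mathcal B_{u_a}|\le|\mathcal B_{u_a}|^2=o(q^{2d_u})$, so this class contributes nothing in the limit. Therefore
$$\lim P(w,z)=\sum_u\frac1{|A_u|}\sum_{a\in A_u:\ I_u^a\ne\emptyset}\frac{n_a}{|I_u^a|}.$$
This vanishes unless $w$ and $z$ lie in the same cell. If they do, the first component of each counted triple ranges over a single $A_u$-orbit. Fixing it to be $X$ turns the sum into (12) with $H=A_X$ and $\Omega=I_u$. ∎

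For $GL_n$ all the groups $A_u$ are trivial, and Theorem 10 gives the uniform limit found in [DM].
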